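\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\CP}{\mathbf{P}^1}
\newcommand{\Vt}{\widehat{V}}
\newcommand{\Dt}{\widehat{D}}
\newcommand{\Pt}{\widehat{P}}
\newcommand{\Xt}{\widehat{X}}
\newcommand{\Kt}{\widehat{K}}
\newcommand{\htr}{\widehat{h}}
\newcommand{\Nahm}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

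\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title[Nahm transformation of non-harmonic metrics]
{Nahm transformation for parabolic integrable connections on the projective line --- case of non-harmonic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the comparison between Nahm and Fourier--Laplace transformation to connections with arbitrary poles, endowed with metrics that need not solve Hitchin's equations. We prove that the transform never increases the $L^1$-norm of the error term in these equations. Outside an explicit degenerate case, it preserves compatibility with a parabolic structure and the parabolic degree, and for a stable connection of degree zero its normalized even iterates converge to the harmonic metric.
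\end{abstract}

\maketitle

\section{Introduction}

This paper is about Nahm transformation for meromorphic connections on the complex projective line endowed with a Hermitian metric. The transform is usually applied to solutions of Hitchin's equations \cite{Hit}, with the singularities studied by C.~Simpson \cite{Sim}, C.~Sabbah \cite{Sab-hi}, O.~Biquard and P.~Boalch \cite{BB} and T.~Mochizuki \cite{Moc}. We show that its main properties survive when the equations are dropped, and that it then moves a metric towards their solution.

Let $P\subset\C$ be finite and put $X=\C\setminus P$. Let $(E,\nabla)$ be an algebraic connection on $X$, with no restriction on its poles at $P\cup\{\infty\}$, and let $(V,D)$ be the underlying flat bundle. We consider any smooth metric $h$ on $V$ that is \emph{admissible}, that is, compatible with a parabolic structure in the sense of Definition~\ref{def:adm}. Its failure to be harmonic is measured by a self-adjoint endomorphism $K$, the tension field, whose positive and negative parts we denote by $K_\pm\ge0$. The $L^2$ harmonic $1$-forms of $D-\zeta\,\dd z$ define a transform
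\begin{equation}\label{eq:Nahm}
 \Nahm:(V,D,h)\mapsto(\Vt,\Dt,\htr),
\end{equation}
which lives on the complement $\Xt$ of a finite set $\Pt$ in the $\zeta$-line. We prove the following properties of \eqref{eq:Nahm}.
\begin{enumerate}
\item[(A)] The holomorphic sections of $\Vt$ of moderate growth for $\htr$ form the Fourier--Laplace transform, localized at $\Pt$, of an explicit holonomic extension of $(E,\nabla)$ (Theorem~\ref{thm:FL}).
\item[(B)] The tension field $\Kt$ of $\htr$ satisfies
\[
 \int_{\Xt}\tr\Kt_+\le\int_X\tr K_+,\qquad \int_{\Xt}\tr\Kt_-\le\int_X\tr K_-
\]
(Theorem~\ref{thm:tension}). The constant $1$ is optimal, and there is no analogous bound in $L^p$ for $p>1$.
\item[(C)] If neither $V$ nor its dual has a non-zero bounded solution of an equation $Df=\zeta f\,\dd z$, then $\htr$ is again admissible and the parabolic degree is unchanged (Theorem~\ref{thm:tension}).
\item[(D)] Suppose that the parabolic connection is stable of degree $0$, and is not $(\cO_X,\dd+\zeta\,\dd z)$ with trivial weights. Then for every admissible $h$ inducing this parabolic structure, the even iterates of \eqref{eq:Nahm} converge to the harmonic metric after multiplication by constants (Theorem~\ref{thm:iteration}).
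\end{enumerate}

For harmonic metrics, the transform was defined and inverted by Sz.~Szab\'o \cite{Sz-these} in the case of semisimple residues, and studied further in \cite{Sz-laplace}, \cite{Sz-plancherel}. The closest earlier work is \cite{Sz}. Its Theorem~7.2 identifies $\Nahm$ with minimal Fourier--Laplace transformation when $h$ is harmonic, the poles in $P$ are logarithmic, $\infty$ is a double pole with semisimple leading term, and the integer eigenvalues of the residues are suitably restricted. Its Theorem~9.1 shows that $\htr$ is compatible with the transformed parabolic structure when the graded residues are moreover regular and generic, using the fact that a harmonic bundle has degree $0$. Harmonic metrics on Fourier--Laplace transforms also arise from the theory of twistor $\mathcal D$-modules \cite{Sab-FL}, \cite{Moc}. All of this concerns the case $K=0$, in which (B) reduces to the harmonicity of $\htr$. Statement (A) is obtained by combining the de Rham method of \cite{Sz} with Mochizuki's $L^2$ Poincar\'e lemma, and most of our work goes into (B), (C) and (D).

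Section~\ref{sec:adm} collects the background on admissible metrics. We construct the transformed bundle in Section~\ref{sec:Nahm}, and its connection in Section~\ref{sec:connection}. Section~\ref{sec:FL} contains the comparison with Fourier--Laplace transformation. In Section~\ref{sec:tension} we deduce (B) and (C) from an exact identity for traces of Green operators. Section~\ref{sec:inverse} establishes the inversion formula for harmonic metrics in the form needed for Section~\ref{sec:iteration}, where we prove (D). The obstacle there is that $X$ is not compact, so that the linearized iteration need not have a spectral gap. We overcome it by proving that this linearization is a recurrent Markov operator.

Several of our tools come from elsewhere. The computations of Sections~\ref{sec:connection} and~\ref{sec:inverse} follow the classical curvature and reciprocity computations \cite{CG}, \cite{BvB}. The trace identity is modelled on H.~Osborn's determinant formula for instantons \cite{Osb}, and the recurrence proof on the form of the instanton Green function \cite{CFTG}. We also use the splitting method for Markov chains \cite{Num}. Other iterative constructions of canonical metrics, on compact manifolds, can be found in \cite{Don-num}, \cite{CSZ}, \cite{FXYY}. We do not compute the individual transformed weights, and we do not study the iteration for unstable connections.

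\section{Admissible metrics}\label{sec:adm}

Let $r$ be the rank of $E$ and $\cM$ its module of algebraic sections. Integrals are taken with respect to Lebesgue measure, $\partial_a$ stands for $\partial_x$ or $\partial_y$, and $\Delta=\sum_a\partial_a^2$. Let $A$ and $B$ be the covariant derivatives of $D$ along $\partial/\partial\bar z$ and $\partial/\partial z$. Given a metric $h$, stars denote formal adjoints, and we set
\[
 \Theta=B+A^*,\qquad K=[A^*,A]+[B^*,B].
\]
These are endomorphisms of $V$. In the usual decomposition $D=D^++\theta+\theta^*$ with $D^+$ unitary we have $\theta=\frac12\Theta\,\dd z$ and $K=-2D^+_{\bar z}\Theta$. Thus $h$ is harmonic exactly when $K=0$. In a flat frame, $2K=\sum_a\partial_a(h^{-1}\partial_ah)$. Replacing $D$ by $D_\zeta=D-\zeta\,\dd z$ leaves $K$ unchanged.

If $h=h_0H$ and $h_0$ has tension $K_0$, then in a flat frame, with adjoints for $h_0$,
\begin{equation}\label{eq:change}
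 2(K-K_0)=\sum_a\partial_a\bigl(H^{-1}(\partial_aH)^*\bigr).
\end{equation}
Taking traces and using the Cauchy--Schwarz inequality gives
\begin{gather}
 \Delta\log\det H=2\tr(K-K_0),\quad
 \Delta\tr H=2\tr H(K-K_0)+\sum_a|(\partial_aH)H^{-1/2}|^2,\label{eq:traces}\\
 \Delta\log\tr H\ge-2(|K|+|K_0|),\label{eq:logtr}
\end{gather}
with operator norms in the last line.

\begin{defn}\label{def:adm}
A metric is \emph{moderate} at $p\in P\cup\{\infty\}$ if the norms of an algebraic frame of $E$ and of its dual frame grow at most polynomially at $p$. A smooth metric on $V$ is \emph{admissible} if near each such $p$ it is mutually bounded with a moderate harmonic metric defined on a punctured neighbourhood of $p$. It is \emph{non-degenerate} if neither $V$ nor $V^\vee$ has a non-zero bounded $D_\zeta$-flat section for any $\zeta\in\C$.
\end{defn}

A bounded $D_\zeta$-flat section is algebraic. Non-degeneracy is therefore automatic if $(E,\nabla)$ has no subobject or quotient of the form $(\cO_X,\dd+\zeta\,\dd z)$, for instance under Assumption~2.1 of \cite{Sz}. By gluing, every admissible metric is mutually bounded with one whose tension has compact support in $X$.

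A moderate harmonic metric is wild, meaning that the characteristic polynomial of $\theta$ is meromorphic. Indeed, let $w$ be a coordinate centred at $p$ and $N$ be large. In a flat frame, $h$ maps the disc of radius $|w|^N$ about $w$ to a set of diameter $O(|\log|w||)$ in the symmetric space of metrics, so Cheng's gradient estimate \cite{Cheng} bounds $\theta$ polynomially. Hence the following results of \cite{Moc} apply to such a metric.
\begin{enumerate}
\item[(M1)] The growth orders of sections define a parabolic structure at $p$, which determines the metric near $p$ up to mutual boundedness (Theorems 7.4.3, 7.4.5 and 11.7.2).
\item[(M2)] At $\infty$ we have $[\Theta,\Theta^*]=O(|z|^{-2})$. The eigenvalues of $\Theta$ are $q'(z)+O(|z|^{-1})$, where $q$ runs over the possibly ramified exponential factors in the formal decomposition $\nabla\cong\bigoplus_q(\dd+\dd q+\text{regular})$ (Corollary 7.2.10 and Theorem 7.4.5).
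\item[(M3)] Give the punctured disc its Poincar\'e metric. Consider the complex of sheaves on the disc formed by the $V$-valued forms $\omega$ such that $\omega$ and $D\omega$ are $L^2$. The inclusion of its subcomplex $\cS^0\to\cS^1$ of holomorphic forms is a quasi-isomorphism (\S5.1 together with Theorem 11.7.2, extending \cite{Zuc}, \cite{Sab-hi}).
\end{enumerate}

We fix a smooth proper function $\ell:X\to[0,\infty)$ equal to $-\log|w|$ near each puncture, and a smooth decreasing $\chi:[0,\infty)\to[0,1]$ of compact support, equal to $1$ near $0$. The cut-off functions $\chi_n=\chi(\ell/n)$ satisfy
\begin{equation}\label{eq:cutoff}
 \|\dd\chi_n\|_{L^2}+\|\Delta\chi_n\|_{L^1}\to0.
\end{equation}
Suppose that $h,h_0$ are mutually bounded and $K_0$ has compact support. By \eqref{eq:traces} and \eqref{eq:cutoff}, $\int\chi_n\tr(K-K_0)\to0$. So if one of $K_\pm$ is integrable then both are, and
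\begin{equation}\label{eq:degree}
 \int\tr K=\int\tr K_0 .
\end{equation}
Up to a universal factor, this number is the parabolic degree.

\section{Construction of Nahm transformation}\label{sec:Nahm}

From now on $h$ is admissible. Let $\Pt$ be the set of finite limits at $\infty$ of the functions $q'$ in (M2). Put $\Xt=\C\setminus\Pt$, and let $\cO(\Xt)$ be the ring of rational functions without poles in $\Xt$.

\begin{lem}\label{lem:formal}
For $\zeta\in\Xt$ the operator $B-\zeta$ is bijective on the formal completion of $\cM$ at $\infty$. Given $g\in\cM\otimes\cO(\Xt)$ and $N$, there is a finite $\cO(\Xt)$-linear combination $f$ of sections meromorphic near $\infty$ such that $g-(B-\zeta)f$ is a finite $\cO(\Xt)$-linear combination of sections of norm $O(|z|^{-N})$.
\end{lem}

\begin{proof}
The completion is the direct sum of its part of slope $>1$, on which $B$ has a topologically nilpotent inverse, and of parts indexed by $c\in\Pt$, on which $B-c$ is topologically nilpotent. On these parts, $B-\zeta$ is inverted by $\sum_k\zeta^kB^{-k-1}$ and by $-\sum_k(\zeta-c)^{-k-1}(B-c)^k$ respectively. Truncating gives $f$.
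\end{proof}

\subsection{Harmonic forms}
Put $\cH=L^2(X,V)$, and identify a $1$-form $\omega_1\dd z+\omega_2\dd\bar z$ with the pair $(\omega_1,\omega_2)$. Set
\[
 T_1=B-\zeta,\qquad T_2=A,\qquad T_1'=-T_2^*,\qquad T_2'=T_1^*.
\]
Let $\alpha,\alpha':\cH\to\cH^2$ be the closures of $(T_1,T_2)$ and $(T_1',T_2')$ from $C_c^\infty(X,V)$. Their images are orthogonal because $[T_1,T_2]=0$. The kernel of $\alpha'^*$ consists of all $D_\zeta$-closed $L^2$ forms, and that of $\alpha^*$ of all coclosed ones. We define
\[
 \Vt_\zeta=\ker\alpha^*\cap\ker\alpha'^*,
\]
and let $\htr$ be the metric induced from $\cH^2$ and $\Pi$ the orthogonal projection onto $\Vt_\zeta$. The parallelogram law gives the pointwise identity
\begin{equation}\label{eq:Weitz}
 \cE(f):=\sum_j\bigl(|T_jf|^2+|T_j^*f|^2\bigr)=|D_\zeta^+f|^2+\tfrac12|(\Theta-\zeta)f|^2+\tfrac12|(\Theta-\zeta)^*f|^2,
\end{equation}
and for $f\in C_c^\infty$ we have
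\begin{equation}\label{eq:Weitz2}
 2\|\alpha f\|^2=\int\cE(f)+\langle Kf,f\rangle,\qquad
 2\|\alpha'f\|^2=\int\cE(f)-\langle Kf,f\rangle .
\end{equation}

If $K$ has compact support, $\alpha$ and $\alpha'$ therefore have the same domain $\cW$, which does not depend on $\zeta$. In this case
\begin{equation}\label{eq:domain}
 \cW=\Bigl\{f\in\cH:\int\cE(f)<\infty\Bigr\}.
\end{equation}
Indeed, by \eqref{eq:Weitz} such an $f$ is approximated by the bounded sections $f\min(1,k/|f|)$, and these can be cut off using \eqref{eq:cutoff}. The same cut-offs show that adding points to $P$ does not affect the construction.

\begin{lem}\label{lem:gap}
Locally uniformly in $\zeta\in\Xt$, we have $\|f\|\le C\|\alpha f\|$ and $\|f\|\le C\|\alpha'f\|$.
\end{lem}

\begin{proof}
The second inequality is the first one for $V^\vee$ at $-\zeta$. The first depends on $h$ only up to mutual boundedness, so we may assume that $K$ has compact support. It suffices to treat a fixed $\zeta$. By (M2), near $\infty$ the endomorphism $\Theta$ is arbitrarily close to a normal one whose eigenvalues stay away from $\zeta$. So $|(\Theta-\zeta)f|\ge c|f|$ outside a disc.

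Suppose that $f_n\in C_c^\infty$, $\|f_n\|=1$ and $\|\alpha f_n\|\to0$. By \eqref{eq:Weitz2}, a subsequence converges in $L^2_{\rm loc}(X)$ to a $D_\zeta$-flat $L^2$ section. This section is meromorphic at $\infty$, so it vanishes by Lemma~\ref{lem:formal}. Hence $\langle Kf_n,f_n\rangle\to0$ and $\int\cE(f_n)\to0$. Thus $\dd|f_n|\to0$ in $L^2(\C)$ by Kato's inequality, and $f_n\to0$ in $L^2$ outside a disc. The Poincar\'e inequality on a larger disc gives $\|f_n\|\to0$, a contradiction.
\end{proof}

For $\zeta\in\Xt$ the operators $L_0=\alpha^*\alpha$ and $L_2=\alpha'^*\alpha'$ thus have bounded inverses $G_0$ and $G_2$, and
\begin{equation}\label{eq:Hodge}
 \cH^2=\im\alpha\oplus\Vt_\zeta\oplus\im\alpha',\qquad
 \Pi=1-\alpha G_0\alpha^*-\alpha'G_2\alpha'^*.
\end{equation}
As $\alpha$ and $\alpha'$ depend affinely on $\zeta$ and $\bar\zeta$, the projection $\Pi$ is smooth in $\zeta$.

\subsection{de Rham interpretation}
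Let $\cF^0$ be the set of $f\in\cM$ whose germs at the points of $P$ lie in $\cS^0$, and $\cF^1$ the set of $g\in\cM$ that are $L^2$ near $P$. Since $h$ is moderate, these are free $\C[z]$-modules of rank $r$ generating $\cM$. We have $\cF^0\subset\cF^1$ and $B\cF^0\subset\cF^1$. Given $g\in\cF^1\otimes\cO(\Xt)$, choose $f$ as in Lemma~\ref{lem:formal} with $N$ large, and a cut-off function $\chi_\infty$ supported near $\infty$ and equal to $1$ in a smaller neighbourhood. Then
\begin{equation}\label{eq:rep}
 \omega_g(\zeta)=g\,\dd z-D_\zeta(\chi_\infty f)
\end{equation}
is closed, and it is a finite $\cO(\Xt)$-linear combination of fixed $L^2$ forms that are $O(|z|^{-N})$ at $\infty$.

\begin{prop}\label{prop:dR}
For $\zeta\in\Xt$, the map $g\mapsto\Pi\omega_g(\zeta)$ induces an isomorphism from $\coker(B-\zeta:\cF^0\to\cF^1)$ onto $\Vt_\zeta$. The cokernel of $B-\zeta:\cF^0\otimes\cO(\Xt)\to\cF^1\otimes\cO(\Xt)$ is finitely generated over $\cO(\Xt)$.
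\end{prop}

\begin{proof}
Let $f_0$ be the polynomial part of $f$ in a basis of $\cF^0$. The pole order of $g-(B-\zeta)f_0$ at $\infty$ is bounded independently of $g$. This proves the second assertion.

Give $X$ a complete metric of Poincar\'e type at the punctures. By (M3) applied to $D_\zeta$, its first $L^2$-cohomology is the first hypercohomology of the complex $\cS^0\to\cS^1$ on $\CP$. This complex is quasi-isomorphic to its localization at $\infty$, because $B-\zeta$ induces a bijection between the quotients. Surjectivity follows from Lemma~\ref{lem:formal}. For injectivity, let $f$ be meromorphic at $\infty$ with $(B-\zeta)f\in L^2$. Applying Lemma~\ref{lem:gap} to $\chi_\infty e^{-\varepsilon|z|}f$ and letting $\varepsilon\to0$ shows that $f$ is $L^2$ for the Euclidean metric, so $f\in\cS^0$.

By GAGA, the localized complex has first hypercohomology $\coker(B-\zeta)$, and $\omega_g$ represents the class of $g$ in the $L^2$ complex. The $L^2$-cohomology is thus finite-dimensional, so the exact forms make up a closed subspace. By completeness this subspace is the closure of $D_\zeta C_c^\infty$. The $L^2$-norm of $1$-forms is conformally invariant, so this closure is $\im\alpha$, and \eqref{eq:Hodge} finishes the proof.
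\end{proof}

\section{Transformed flat connection and its tension field}\label{sec:connection}

We now know that $\Vt$ is a smooth vector bundle of finite rank over $\Xt$. We write its sections as pairs $s=(s_1,s_2)$.

\begin{lem}\label{lem:decay}
Let $s$ be a smooth section of $\Vt$. Then $z^ks$ is a smooth $\cH^2$-valued function of $\zeta$ for every $k\ge0$. Moreover, $zG_0s_j$ and $\bar zG_0s_j$ lie in the domain of $\alpha$.
\end{lem}

\begin{proof}
Put $v=\min(e^{\varepsilon|z|},n)$. By \eqref{eq:Hodge} and Lemma~\ref{lem:gap}, $\|(1-\Pi)(vs)\|\le C\varepsilon\|vs\|$. Since $\Pi$ has finite rank, $\|\Pi(vs)\|\le\frac12\|vs\|+e^{\varepsilon R}\|s\|$ for a large $R$. For small $\varepsilon$, this bounds $\|e^{\varepsilon|z|}s\|$ locally uniformly in $\zeta$. As functions of $\zeta$, the restrictions of $s$ to the annuli $n\le|z|\le n+1$ are thus exponentially small in $C^0$ and bounded in every $C^k$. By interpolation they are exponentially small in every $C^k$, which proves the first assertion. For $f=G_0s_j$ we have $\|\alpha(vf)\|^2\le\|vs_j\|\,\|vf\|+C\varepsilon^2\|vf\|^2$, and Lemma~\ref{lem:gap} gives the second.
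\end{proof}

Set
\[
 Y_1=\partial_{\bar\zeta},\qquad Y_2=\partial_\zeta-z,\qquad Y_1'=Y_2^*,\qquad Y_2'=-Y_1^*,
\]
with formal adjoints taken on $X\times\Xt$. Then
\begin{equation}\label{eq:comm}
 [T_i,Y_j]=0,\qquad[T_i^*,Y_j]=[Y_j^*,T_i]=\delta_{ij},
\end{equation}
and the same relations hold for the primed operators. As in \cite{Sz}, the transformed connection is $\Dt=\Pi\circ(\widehat\dd-z\,\dd\zeta)$, where $\widehat\dd$ is the differential in $\zeta$. Its components are $\Pi Y_1$ and $\Pi Y_2$.

Let $\omega(\zeta)$ be a smooth family of closed forms with $(1+|z|)\omega\in L^2$. Write $\omega-\Pi\omega=\alpha f$. For $s\in\Vt_\zeta$ we have $\langle\partial_{\bar\zeta}(\alpha f),s\rangle=0$, while $\langle\partial_\zeta(\alpha f),s\rangle$ and $\langle z\alpha f,s\rangle$ both equal $-\langle f,s_1\rangle$. Therefore
\begin{equation}\label{eq:GM}
 \Pi Y_j\Pi\omega=\Pi Y_j\omega .
\end{equation}
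Since $Y_1$ and $Y_2$ commute and preserve closed forms, $\Dt$ is flat.

\begin{prop}\label{prop:curv}
For $s\in\Vt_\zeta$ we have $\langle\Kt s,s\rangle=\sum_j\langle(G_2-G_0)s_j,s_j\rangle$.
\end{prop}

\begin{proof}
Let $s$ be a compactly supported section of $\Vt$. By \eqref{eq:comm}, $\alpha'^*Y_js=0$ and $\alpha^*Y_js=s_j$, and similarly with the primed and unprimed operators exchanged. So
\begin{equation}\label{eq:second}
 (1-\Pi)Y_js=\alpha G_0s_j,\qquad(1-\Pi)Y_j's=\alpha'G_2s_j .
\end{equation}
In $L^2(X\times\Xt)$ we have $\|Y_js\|=\|Y_j^*s\|$. Hence
\[
 \int_{\Xt}\langle\Kt s,s\rangle=\sum_j\bigl(\|\Pi Y_js\|^2-\|\Pi Y_j's\|^2\bigr)
 =\sum_j\bigl(\|\alpha'G_2s_j\|^2-\|\alpha G_0s_j\|^2\bigr).
\]
As $s$ is arbitrary, the pointwise formula follows.
\end{proof}

Finally, the dual connection has exceptional set $-\Pt$. Consider the pairing $\int(\omega_1\omega_2'-\omega_2\omega_1')$ between closed $L^2$ forms for $(V,\zeta)$ and for $(V^\vee,-\zeta)$. It depends only on their classes, and it is flat by \eqref{eq:GM}. Combining $(s_1,s_2)\mapsto(-s_2,s_1)$ with the antilinear isometry $V\to V^\vee$ exchanges the two spaces of harmonic forms. The pairing therefore gives a flat isometry
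\begin{equation}\label{eq:duality}
 \Nahm(V^\vee)_{-\zeta}\cong\Nahm(V)_\zeta^\vee .
\end{equation}

\section{Fourier--Laplace transformation}\label{sec:FL}

The Fourier--Laplace transform $\widehat M$ of a module $M$ over the Weyl algebra $\C[z]\langle\partial_z\rangle$ is the same vector space, with $\zeta$ acting as $\partial_z$ and $\partial_\zeta$ as $-z$. We define
\[
 M_h=\bigl(\C[z]\langle\partial_z\rangle\otimes_{\C[z]}\cF^1\bigr)\big/
 \bigl\langle\partial_z\otimes f-1\otimes Bf:\ f\in\cF^0\bigr\rangle .
\]
This module is finitely generated and its localization at $P$ is $\cM$, so it is a holonomic extension of $(E,\nabla)$. By (M1) it depends on $h$ only through the parabolic structure. Writing $\zeta$ for $\partial_z$, we see that $\widehat{M_h}$ is the cokernel of $B-\zeta:\cF^0[\zeta]\to\cF^1[\zeta]$, on which $\partial_\zeta$ acts through $Y_2$.

\begin{thm}\label{thm:FL}
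For every algebraic connection $(E,\nabla)$ on $X$ and every admissible metric $h$, the map $g\mapsto\Pi\omega_g$ identifies the flat bundle defined by $\widehat{M_h}$ on $\Xt$ with $(\Vt,\Dt)$. The metric $\htr$ is moderate for this algebraic structure at every point of $\Pt\cup\{\infty\}$. In particular, the holomorphic sections of $\Vt$ of moderate growth form the module $\widehat{M_h}\otimes_{\C[\zeta]}\cO(\Xt)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dR}, the localized module is finitely generated over $\cO(\Xt)$. It carries a connection, so it is free, and a basis $(g_a)$ gives a frame $(\Pi\omega_{g_a})$ of $\Vt$. From \eqref{eq:rep} and \eqref{eq:comm} we get $Y_1\omega_g=0$ and $Y_2\omega_g=\omega_{Y_2g}$. By \eqref{eq:GM}, the two connections agree.

We have $\|\Pi\omega_{g_a}\|\le\|\omega_{g_a}\|$, and the right-hand side grows at most polynomially at $\Pt\cup\{\infty\}$. The same holds for a frame $(\Pi\omega_{g_b'})$ of $\Nahm(V^\vee)$. The pairing \eqref{eq:duality} between the two frames can be computed on the forms \eqref{eq:rep}, so its matrix has entries in $\cO(\Xt)$. This matrix is invertible at every point of $\Xt$. Hence the frame dual to $(\Pi\omega_{g_a})$ also has polynomial growth.
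\end{proof}

\begin{rem}
In the situation of \cite{Sz}, $M_h$ is the minimal extension, so Theorem~\ref{thm:FL} contains Theorem~7.2 of that paper. Indeed, near $p\in P$ the connection is then the sum of a trivial connection with constant metric and a logarithmic connection whose residue has no integer eigenvalue, orthogonally up to mutual boundedness. For the first summand $\cF^0=\cF^1$ and $M_h$ is a sum of copies of $\cO$. For the second, $\cF^0=(z-p)\cF^1$ and $B-\zeta:\cM/\cF^0\to\cM/\cF^1$ is bijective on the graded pieces of the pole order filtration, so $M_h=\cM$ near $p$.
\end{rem}

Mutually bounded metrics have the same closed and exact forms, hence the same transformed flat bundle by \eqref{eq:GM}. Their transformed metrics compare as follows.

\begin{lem}\label{lem:compare}
Let $h=h_0H$ with $c^{-1}\le H\le c$. Write $\htr=\htr_0\widehat H$, and let $\Pi$ be the projection for $h_0$.
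\begin{enumerate}
\item $\widehat H^{\pm1}\le\Pi H^{\pm1}\Pi$. In particular $c^{-1}\le\widehat H\le c$.
\item On compact subsets of $\Xt$, each derivative of $\widehat H$ is bounded in terms of $c$ and $h_0$ alone.
\item If $c^{-1}\le H_n\le c$ and $H_n\to H$ pointwise, then $\widehat H_n\to\widehat H$ pointwise together with all derivatives.
\end{enumerate}
\end{lem}

\begin{proof}
We use the inner products of $h_0$. For $h_0$-harmonic $s$, the number $\langle\widehat Hs,s\rangle$ is the minimum of $\langle H\omega,\omega\rangle$ over $\omega\in s+\im\alpha$. Taking $\omega=s$ gives the first inequality. For $h_0$-harmonic $s'$ we have $\langle s,s'\rangle=\langle\omega,s'\rangle$, so $|\langle s,s'\rangle|^2\le\langle\widehat Hs,s\rangle\langle H^{-1}s',s'\rangle$. Taking $s=\widehat H^{-1}s'$ gives the second.

Regard $\alpha$ as a bounded operator on its domain, with adjoint $\alpha^\dagger$. The above minimum is
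\[
 \langle Hs,s\rangle-\langle(\alpha^\dagger H\alpha)^{-1}\alpha^\dagger Hs,\alpha^\dagger Hs\rangle .
\]
Each of its $\zeta$-derivatives is a finite sum of matrix coefficients of products of $H$, $(\alpha^\dagger H\alpha)^{-1}$ and operators independent of $H$. These factors are bounded in terms of $c$, and in case (3) they converge strongly.
\end{proof}

\section{Transformation of the tension field}\label{sec:tension}

\begin{thm}\label{thm:tension}
Let $h$ be any admissible metric.
\begin{enumerate}
\item We have $\int_{\Xt}\tr\Kt_\pm\le\int_X\tr K_\pm$ for both signs.
\item If $h$ is non-degenerate, then $\htr$ is admissible. If in addition $K$ is integrable, then $\int_{\Xt}\tr\Kt=\int_X\tr K$.
\end{enumerate}
\end{thm}

The proof rests on a lemma about Green operators, which we establish at the end of the section. If $K$ has compact support, $T_j$ and $T_j^*$ are bounded from $\cW$ to $\cH$ and from $\cH$ to the dual space $\cW'$, while Green operators are bounded from $\cW'$ to $\cW$. The products below are understood in this sense.

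\begin{lem}\label{lem:Green}
Assume that $K$ has compact support. Let $U\ge0$ be a bounded measurable endomorphism of $V$ with compact support in $X$. For $i\in\{0,2\}$ and $t\in[0,1]$ put
\[
 L=L_i+tU,\qquad G=L^{-1},\qquad Q=2-\sum_j(T_jGT_j^*+T_j^*GT_j).
\]
Then $GU^{1/2}$ is Hilbert--Schmidt, and there is a smooth real function $f(t,\zeta)$ on $[0,1]\times\Xt$ such that, uniformly in $t$,
\begin{enumerate}
\item[(a)] $\tr(U^{1/2}GQGU^{1/2})=-\frac12\Delta_\zeta f$;
\item[(b)] $f=-\frac1\pi\bigl(\int\tr U\bigr)\log|\zeta|+O(1)$ as $\zeta\to\infty$;
\item[(c)] $f$ is bounded below near $\Pt$, and bounded near $\Pt$ if $h$ is non-degenerate.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:tension}]
In Steps 1--3 we assume that $K$ has compact support.

\emph{Step 1: a trace identity.} As $L_0-L_2=K$, we have $L_2+K_+=L_0+K_-$. Let $G'$ be the inverse of this operator, and put
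\[
 G(t)=(L_2+tK_+)^{-1},\qquad S_t=G(t)K_+^{1/2},\qquad S_t'=(L_0+tK_-)^{-1}K_-^{1/2}.
\]
Differentiating the resolvents in $t$ gives
\[
 G_2-G'=\int_0^1S_tS_t^*\,\dd t,\qquad G_0-G'=\int_0^1S_t'S_t'^*\,\dd t .
\]
Let these two positive operators act diagonally on $\cH^2$, and let $N_+$ and $N_-$ be their compressions to $\Vt_\zeta$. Proposition~\ref{prop:curv} says that $\Kt=N_+-N_-$, whence
\begin{equation}\label{eq:KN}
 \tr\Kt_\pm\le\tr N_\pm .
\end{equation}
By \eqref{eq:Hodge}, the sum of the two diagonal blocks of $\Pi$ is
\[
 \Lambda=2-\sum_j(T_jG_0T_j^*+T_j^*G_2T_j),
\]
and $\tr N_+=\int_0^1\tr(S_t^*\Lambda S_t)\,\dd t$. Let $Q_t$ be the operator $Q$ of Lemma~\ref{lem:Green} for $G(t)$. Then
\[
 \Lambda-Q_t=\sum_j\bigl(T_j(G(t)-G_0)T_j^*+T_j^*(G(t)-G_2)T_j\bigr),
\]
where
\[
 G(t)-G_0=\int_t^1S_uS_u^*\,\dd u-\int_0^1S_u'S_u'^*\,\dd u,\qquad
 G(t)-G_2=-\int_0^tS_uS_u^*\,\dd u .
\]
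With $\|\cdot\|_2$ the Hilbert--Schmidt norm, $\tr(S_t^*(\Lambda-Q_t)S_t)$ therefore equals
\[
 \sum_j\Bigl(\int_t^1\|S_t^*T_jS_u\|_2^2\,\dd u-\int_0^t\|S_u^*T_jS_t\|_2^2\,\dd u-\int_0^1\|S_t^*T_jS_u'\|_2^2\,\dd u\Bigr).
\]
After integration in $t$, the first two terms cancel. The same computation applies to $N_-$, with $T_j$ and $T_j^*$ exchanged. Let $F_+$ and $F_-$ be the integrals over $t$ of the functions of Lemma~\ref{lem:Green} for $(i,U)=(2,K_+)$ and $(0,K_-)$. We obtain
\begin{equation}\label{eq:identity}
 \tr N_\pm+I=-\tfrac12\Delta F_\pm,\qquad
 I=\sum_j\int_0^1\!\!\int_0^1\|S_t^*T_jS_u'\|_2^2\,\dd u\,\dd t\ \ge0 .
\end{equation}

\emph{Step 2: integration.} By \eqref{eq:identity}, $F_\pm$ is superharmonic on $\Xt$. It is bounded below near $\Pt$, so it extends to a superharmonic function on $\C$. By (b), the measure $-\frac12\Delta F_\pm$ on $\C$ has total mass $\int\tr K_\pm$. If $F_\pm$ is bounded near $\Pt$, this measure gives no mass to $\Pt$. Thus
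\[
 \int_{\Xt}\tr N_\pm+\int_{\Xt}I\le\int_X\tr K_\pm,
\]
with equality in the non-degenerate case. Together with \eqref{eq:KN} this gives (1). Subtracting the two equalities gives the degree formula in (2).

\emph{Step 3: admissibility.} Let $h$ be non-degenerate, and take a small punctured disc about a point of $\Pt\cup\{\infty\}$. Put $F=F_++F_-$, adding $\frac1\pi\bigl(\int\tr(K_++K_-)\bigr)\log|\zeta|$ if the point is $\infty$. Then $F$ is bounded on the punctured disc, and $2|\Kt|\le-\Delta F$.

On a flat bundle over a compact annulus, any smooth metric on the boundary extends to a harmonic metric. This is Hamilton's theorem \cite{Ham} in its equivariant form, cf.~\cite{Don}. Exhaust the punctured disc by annuli, and on the $n$-th one let $\htr H_n$ be the harmonic metric with $H_n=1$ on the boundary. By \eqref{eq:logtr}, both functions $\log\tr H_n^{\pm1}-F$ are subharmonic. So
\[
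 \log\tr H_n^{\pm1}\le\log\rk\Vt+\sup F-\inf F .
\]
By Cheng's estimate and elliptic regularity, a subsequence converges to a harmonic metric on the punctured disc that is mutually bounded with $\htr$. It is moderate by Theorem~\ref{thm:FL}. Hence $\htr$ is admissible.

\emph{Step 4: the general case.} Write $h=h_0H$, where $K_0$ has compact support and $H^{\pm1}$ are bounded. Admissibility in (2) follows from Step~3 and Lemma~\ref{lem:compare}(1). For (1) we may assume that one of $K_\pm$ is integrable, and then $K$ is. Testing the second identity of \eqref{eq:traces} against $\chi_n$ shows that $DH\in L^2$.

Put $H_n=1+\chi_n(H-1)$. The tension $K_n$ of $h_0H_n$ has compact support and equals $K$ almost everywhere on $\{\chi_n=1\}$. Expanding \eqref{eq:change} for $H$ and for $H_n$ gives
\[
 |K_n|\le C\bigl(|K|+|K_0|+|DH|^2+|\Delta\chi_n|+|\dd\chi_n|^2\bigr).
\]
By \eqref{eq:cutoff}, the integral of $|K_n|$ over $\{\chi_n<1\}$ tends to $0$, so $\int\tr(K_n)_\pm\to\int\tr K_\pm$. By Lemma~\ref{lem:compare}(3), $\Kt_n\to\Kt$ pointwise, and Fatou's lemma gives (1). The degree formula follows from the one for $h_0$ by applying \eqref{eq:degree} on $X$ and on $\Xt$.
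\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Green}]
For $b\in\C^2$, let $L(b)$ be defined like $L$, but with $T_1=B-b_1$ and $T_2=A-b_2$. The unitary function $u_a=e^{a\bar z-\bar az}$ satisfies
\begin{equation}\label{eq:gauge}
 u_aL(b_1,b_2)u_a^{-1}=L(b_1-\bar a,b_2+a).
\end{equation}
So $L(b)$ is conjugate to $L$ at $\zeta=b_1+\bar b_2$. When $\zeta\in\Xt$ we write $G(b)$ for its inverse. Fix a unitary trivialization of $V$ over $X$, and put $R_m=2(m^2-\Delta)^{-1}$ on $L^2(\C)^r$. Choose $\eta\in C_c^\infty(X)$ equal to $1$ on the supports of $K$ and $U$, and a compact connected domain $\Omega\subset X$ whose interior contains the support of $\eta$.

\emph{Comparison with $R_m$.} Take $b=(\zeta/2,\bar\zeta/2)$ and $m=\max(1,|\zeta|)$. By \eqref{eq:Weitz} and \eqref{eq:Weitz2},
\begin{equation}\label{eq:sym}
 L(b)=\tfrac12(D^+)^*D^++\tfrac14\bigl((\Theta-\zeta)^*(\Theta-\zeta)+(\Theta-\zeta)(\Theta-\zeta)^*\bigr)\pm\tfrac12K+tU .
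\end{equation}
Suppose that
\begin{equation}\label{eq:coercive}
 m^2\|v\|^2_{L^2(\Omega)}\le C_0\langle L(b)v,v\rangle\qquad(v\in\cW).
\end{equation}
We claim that $U^{1/2}(G(b)-R_m)U^{1/2}$ then has trace norm $O(1/m)$, with a constant depending on $C_0$ but not on $\zeta$ or $t$.

By \eqref{eq:sym}, the operator $J=L(b)\eta-\eta R_m^{-1}$ has order one, is supported in $\Omega$, and satisfies $\|Jv\|\le C(\|\dd v\|_{L^2(\Omega)}+m\|v\|_{L^2(\Omega)})$. The resolvent identity reads
\[
 U^{1/2}(G(b)-R_m)U^{1/2}=-U^{1/2}\,\bigl(\eta G(b)1_\Omega\bigr)\,\bigl(JR_m1_\Omega\bigr)\,U^{1/2}.
\]
For $v=G(b)1_\Omega g$, formulas \eqref{eq:coercive} and \eqref{eq:sym} give $m^2\|v\|_{L^2(\Omega)}+m\|D^+v\|\le C\|g\|$. The equation for $v$ then gives $\|R_m^{-1}(\eta v)\|\le C\|g\|$. On a compact surface, the $n$-th eigenvalue of $m^2-\Delta$ is comparable to $n+m^2$. Hence the $n$-th singular values of the two bracketed factors are $O((n+m^2)^{-1})$ and $O((n+m^2)^{-1/2})$. Since $\sum_n(n+m^2)^{-3/2}=O(1/m)$, the claim follows.

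\emph{Proof of (a).} By Lemma~\ref{lem:gap}, \eqref{eq:coercive} holds for each $\zeta\in\Xt$ with some $C_0$. Fix one such $(t,b)$, with Green operator $G_*$. By local elliptic regularity, $U^{1/2}G_*:\cH\to\cH$ has singular values $O(1/n)$, so it is Hilbert--Schmidt. By Rellich's theorem and duality, $G_*U^{1/2}:\cH\to\cW$ has singular values $O(n^{-1/2})$. For any other parameters we have $G(b)=G_*+G_*Z(t,b)G_*$, where $Z(t,b):\cW\to\cH$ is bounded and smooth in $(t,b)$. Therefore
\[
 \Phi(t,b)=\tr U^{1/2}(G(b)-R_1)U^{1/2}
\]
is defined and smooth wherever $b_1+\bar b_2\in\Xt$, and may be differentiated under the trace. We put $f(t,\zeta)=\Phi(t,\zeta/2,\bar\zeta/2)$.

By \eqref{eq:gauge}, $\Phi(t,b_1-\bar a,b_2+a)-\Phi(t,b)=\tr U^{1/2}(u_aR_1u_a^{-1}-R_1)U^{1/2}$. This does not depend on $b$, so it is additive in $a$, hence real-linear. Thus $\Phi(t,b)-f(t,b_1+\bar b_2)$ is real-linear in $b$, and $\sum_j\partial_{b_j}\partial_{\bar b_j}\Phi=\frac12\Delta_\zeta f$. On the other hand, $\partial_{b_j}L=-T_j^*$, $\partial_{\bar b_j}L=-T_j$ and $\partial_{b_j}\partial_{\bar b_j}L=1$. So $\sum_j\partial_{b_j}\partial_{\bar b_j}G=-GQG$, which proves (a).

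\emph{Proof of (b).} By \eqref{eq:sym}, inequality \eqref{eq:coercive} holds uniformly for large $|\zeta|$. The kernel of $R_m-R_1$ is continuous and equals $-\frac1\pi\log m$ on the diagonal. Now (b) follows from the claim.

\emph{Proof of (c).} We have $G\ge(L+1_\Omega)^{-1}$, and $L+1_\Omega$ satisfies \eqref{eq:coercive} uniformly for bounded $\zeta$. The claim applies to this operator with the same proof, and gives the lower bound.

It remains to show that if $h$ is non-degenerate, then $L_i$ satisfies \eqref{eq:coercive} uniformly for bounded $\zeta$. Passing to $V^\vee$ if necessary, take $i=0$. If the assertion fails, there are $\zeta_n\to\zeta_0$ and $v_n\in C_c^\infty$ with $\|v_n\|_{L^2(\Omega)}=1$ and $\|D_{\zeta_n}v_n\|\to0$. By the Poincar\'e inequality on connected compact domains containing $\Omega$, a subsequence converges in $L^2_{\rm loc}(X)$ to a $D_{\zeta_0}$-flat section $v\ne0$. By \eqref{eq:Weitz2} and Kato's inequality, $|v|$ has finite Dirichlet integral. It is subharmonic wherever $K=0$. Near a puncture, its means over circles are therefore convex in $\ell$ and $O(\sqrt\ell)$, hence bounded. The mean value inequality then bounds $|v|$, contradicting non-degeneracy.
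\end{proof}

\begin{rem}
Both inequalities in Theorem~\ref{thm:tension} are equalities if $h$ is non-degenerate and $K$ is integrable and of one sign. An example is $\nabla=\dd+z\,\dd z$ with $h=1+|z|^2$. The rescaling $z\mapsto\lambda z$, $\zeta\mapsto\zeta/\lambda$ multiplies $\|K\|_{L^p}$ and $\|\Kt\|_{L^p}$ by the mutually inverse factors $|\lambda|^{\pm(2-2/p)}$. So no bound $\|\Kt\|_{L^p}\le C\|K\|_{L^p}$ holds for $p>1$. Finally, for $\nabla=\dd$ and $h=1+|z|^2$ we have $\Vt=0$ and $\int K=2\pi$, so the degree formula fails without non-degeneracy.
\end{rem}

\section{The inverse transform of a harmonic metric}\label{sec:inverse}

In this section $h$ is admissible, harmonic and non-degenerate. We write $L=L_0=L_2$ and $G=L^{-1}$. By Proposition~\ref{prop:curv} and Theorem~\ref{thm:FL}, $\htr$ is harmonic and admissible, so we may transform $\Vt^\vee$. We call the new parameter $z$, and denote the corresponding objects by $\widehat L$, $\widehat G$, $\widehat\cW$. By the stationary phase formula \cite[Ch.~V]{Mal}, the exceptional values of $z$ are singular points of $M_h$, so they lie in $P$.

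Define $\psi_i(z,\zeta),\varphi_i(z,\zeta)\in\Hom(\Vt_\zeta,V_z)$ by
\[
 \psi_i(z,\zeta)s=s_i(z),\qquad\varphi_i(z,\zeta)s=(Gs_i)(z).
\]
For a section $F$ of $\Hom(\Vt,V)$ we put $(Y_jF)s=Y_j(Fs)-F(\Pi Y_js)$, and likewise for $Y_j^*$. The relations \eqref{eq:comm} remain valid. For fixed $z$, the pair $(Y_2,Y_1)$ is the pair $(T_1,T_2)$ of $\Vt^\vee$, and $Y_j^*$ is the formal adjoint of $Y_j$.

\begin{prop}\label{prop:inverse}
The map $e\mapsto e\circ(\varphi_2\,\dd\zeta+\varphi_1\,\dd\bar\zeta)$ is a flat isometry from $V^\vee$ onto $\Nahm(\Vt^\vee)$ over $X$. Consequently $\Nahm^2(V)_{-z}\cong V_z$ by \eqref{eq:duality}.
\end{prop}

\begin{proof}
For $K=0$ and $t=0$, the operator $Q$ of Lemma~\ref{lem:Green} is $\Lambda$, and $G\Lambda G$ has kernel $\sum_i\varphi_i\varphi_i^*$. Integrating (a) as in Step~2 above, with arbitrary $U$, gives
\begin{equation}\label{eq:Planch}
 \int_{\Xt}\sum_i\varphi_i(z,\zeta)\varphi_i(z,\zeta)^*=1
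\end{equation}
for almost every $z$. Without non-degeneracy, the same argument gives $\le1$.

As a function of $z$, $\varphi$ solves $\alpha^*L\varphi=\alpha'^*L\varphi=0$. By \eqref{eq:Weitz}, this system is elliptic with parameter $\zeta$. For $\Omega\Subset\Omega'\Subset X$ and all $k,N$, its interior estimates give
\[
 \|\varphi(\cdot,\zeta)\|_{C^k(\Omega)}\le C(1+|\zeta|)^{-N}\|\varphi(\cdot,\zeta)\|_{L^2(\Omega')}.
\]
So $\zeta^N\varphi$ and $\zeta^N\psi=\zeta^NL\varphi$ are smooth functions of $z$ with values in $L^2(\Xt)$, and \eqref{eq:Planch} holds for all $z$.

Formula \eqref{eq:second} says that
\begin{equation}\label{eq:recip}
 Y_j\psi_i=T_i\varphi_j,\qquad Y_j'\psi_i=T_i'\varphi_j .
\end{equation}
The second relation gives $\sum_jY_j^*\psi_j=\sum_jT_j^*\varphi_j$. Since $[L,Y_j^*]=-T_j^*$, it follows that $L$ annihilates $\sum_jY_j^*\varphi_j$. This section lies in $\cW$ by Lemma~\ref{lem:decay}, so it vanishes. Together with the primed version, we get
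\begin{equation}\label{eq:Dirac}
 \sum_jY_j^*\varphi_j=0,\qquad\sum_jY_j'^*\varphi_j=0 .
\end{equation}
By \eqref{eq:recip}, \eqref{eq:comm} and \eqref{eq:domain}, for fixed $z$ the sections $\psi_i$, $T_k\psi_i$ and $T_k'\psi_i$ lie in $\widehat\cW\otimes V_z$. Moreover
\begin{equation}\label{eq:Lhat}
 \widehat L\psi_i=\sum_jY_j^*T_i\varphi_j=\varphi_i,\qquad\text{that is,}\qquad\psi_i=\widehat G\varphi_i .
\end{equation}

By \eqref{eq:Dirac} and \eqref{eq:Planch}, our map is an isometric embedding. For a flat section $e$, the covariant derivatives of its image are the projections of $e\circ T_i\varphi$. These forms are exact by \eqref{eq:recip}, so the map is flat.

For surjectivity, take the trace of the inequality version of \eqref{eq:Planch} for $\Vt^\vee$. With $\Psi$ running over an orthonormal basis of $\Nahm(\Vt^\vee)_z$, it reads
\[
 \int_X\sum_{\Psi,i}|(\widehat G\Psi_i)(\zeta)|^2\le\rk\Vt
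\]
for almost every $\zeta$. By \eqref{eq:Lhat}, the image of our map already contributes $\int_X\sum_i|\psi_i|^2=\rk\Vt$. Its orthogonal complement is therefore annihilated by $\widehat G$, and so it is zero.
\end{proof}

\section{Iterating the transform}\label{sec:iteration}

Let $h_*$ be an admissible harmonic metric such that $V$ is not an orthogonal sum of two non-zero flat subbundles. We exclude the line bundles $(\cO_X,\dd+\zeta\,\dd z)$ with constant metric, whose transform is zero. By the Kobayashi--Hitchin correspondence \cite{Sim}, \cite{Sab-hi}, \cite{BB}, \cite{Moc-good} and (M1), an admissible metric is mutually bounded with such an indecomposable harmonic metric exactly when its parabolic connection is stable of degree $0$.

The metric $h_*$ is non-degenerate. Indeed, a $D_\zeta$-flat section satisfies $\Delta|f|^2=2\cE(f)$. If it is bounded, then $|f|$ is constant, so $\cE(f)=0$ and $f$ spans an orthogonal flat summand of the excluded kind. The same applies to $V^\vee$. By Proposition~\ref{prop:inverse} and Lemma~\ref{lem:compare}, $\Nahm^2$ followed by $z\mapsto-z$ thus acts on the set of smooth metrics on $V$ that are mutually bounded with $h_*$.

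\begin{thm}\label{thm:iteration}
Let $h_0$ be any smooth metric mutually bounded with $h_*$, and let $h_n$ be its $n$-th iterate under this action. There are constants $c_n>0$ such that $h_n/c_n\to h_*$ with all derivatives, uniformly on compact subsets of $X$.
\end{thm}

All adjoints and kernels now refer to $h_*$. Put
\[
 \kappa_{ij}(w,z,\zeta)=\psi_i(w,\zeta)\varphi_j(z,\zeta)^*\in\Hom(V_z,V_w).
\]
For a bounded measurable section $s$ of $\End V$, define
\[
 \cP(s)(z)=\int_{w\in X}\int_{\zeta\in\Xt}\sum_{i,j}\kappa_{ij}^*\,s(w)\,\kappa_{ij}.
\]
The operator $\cP$ preserves positivity, and $\cP(1)=1$ by \eqref{eq:Planch}. It is the transpose of a positive contraction $\cP_*$ of $L^1(X,\End V)$ for the pairing $\langle\rho,s\rangle=\int\tr\rho s$. For example, if $\nabla=\dd+z\,\dd z$ and $h_*=1$, then $\cP$ is convolution with a Gaussian, and it has no spectral gap. The theorem will follow from the next statement.

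\begin{prop}\label{prop:mixing}
If $\rho\in L^1$ is self-adjoint and $\int\tr\rho=0$, then $\|\cP_*^n\rho\|_{L^1}\to0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Write $h_n=h_*H_n$, and apply Lemma~\ref{lem:compare} to $V$ and then to $\Vt^\vee$. It shows that the $H_n^{\pm1}$ are uniformly bounded, that they are bounded in every $C^k_{\rm loc}$, and that
\begin{equation}\label{eq:sub}
 H_{n+1}^{\pm1}\le\cP(H_n^{\pm1}).
\end{equation}
Any sequence of indices tending to infinity has a subsequence $(n_l)$ such that $H_{n_l+k}$ converges in $C^\infty_{\rm loc}$ to some $H^{(k)}$, for every $k\in\Z$. The limits satisfy \eqref{eq:sub} by dominated convergence. Let $\mu>0$ and $M$ be the infimum and supremum of their eigenvalues over all $k$ and $z$. It suffices to show that $\mu=M$, for we can then take $c_n=r^{-1}\tr H_n(z_0)$ with $z_0$ fixed.

Given $\varepsilon>0$, choose $\rho_1,\rho_2\ge0$ with $\int\tr\rho_i=1$ and $k_1,k_2\in\Z$ such that
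\[
 \langle\rho_1,H^{(k_1)}\rangle>M-\varepsilon,\qquad\langle\rho_2,(H^{(k_2)})^{-1}\rangle>\mu^{-1}-\varepsilon .
\]
By \eqref{eq:sub}, these inequalities persist when $(\rho_i,k_i)$ is replaced by $(\cP_*\rho_i,k_i-1)$. So we may assume that $k_1=k_2=k$, and then by Proposition~\ref{prop:mixing} that $\|\rho_1-\rho_2\|_{L^1}<\varepsilon$. Now pair $\rho_1$ with the pointwise inequality $H^{(k)}+\mu M(H^{(k)})^{-1}\le\mu+M$. This gives $2M\le\mu+M+O(\varepsilon)$, so $\mu=M$.
\end{proof}

Proposition~\ref{prop:mixing} follows in turn from a positivity property and a recurrence property of $\cP$.

\begin{lem}\label{lem:minor}
For every compact $Z\subset X$ and every sufficiently large $m$, there is $c>0$ such that $\cP^m(s)\ge c\,\bigl(\int_Z\tr s\bigr)1_Z$ for all $s\ge0$.
\end{lem}

\begin{lem}\label{lem:recur}
For every $z\in X$ and $0\ne e\in V_z$ there is a compact $Z\subset X$ such that $\sum_k\langle\cP^k(1_Z)(z)e,e\rangle=\infty$.
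\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
Fix $z$, $e$ and $Z$ as in Lemma~\ref{lem:recur}. Take $m$ large and put $\cR=\cP^m$. Let $\nu(s)$ be the mean value of $r^{-1}\tr s$ over $Z$. By Lemma~\ref{lem:minor} there is $a=c1_Z$ with $c>0$ such that $\cQ(s)=\cR(s)-\nu(s)a$ preserves positivity. The same lemma gives $\cP^{m+j}(1_Z)\ge c'1_Z$ for $0\le j<m$, so $\sum_n\cR^na$ diverges at $(z,e)$.

As $\cQ(1)=1-a$, the sections $\cQ^n(1)$ decrease to $b=1-\sum_j\cQ^ja\ge0$. Expanding the powers of $\cR$ gives
\[
 \sum_n\cR^na=(1-b)\sum_l(1-\nu(b))^l .
\]
Hence $\nu(b)=0$, and so $\cR b=\cQ b=b$. Lemma~\ref{lem:minor}, applied to larger compact sets, now forces $b=0$ almost everywhere.

Suppose that the non-increasing sequence $\|\cP_*^n\rho\|_{L^1}$ has a limit $\delta>0$. Choose self-adjoint $s_n$ with $|s_n|\le1$ and $\langle\rho,\cR^ns_n\rangle\ge\delta$. Along a subsequence, $\cR^{n-k}s_n$ has a weak-$*$ limit $s^{(k)}$ for each $k\in\Z$. These limits satisfy $s^{(k)}=\cR s^{(k+1)}$ and $\langle\rho,s^{(0)}\rangle\ge\delta$. Put $\gamma_k=\nu(s^{(k)})$ and $p_j=\nu(\cQ^ja)$. Since $\cQ^n(1)\to0$, iteration gives
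\[
 s^{(k)}=\sum_{j\ge0}\gamma_{k+j+1}\cQ^ja,\qquad\gamma_k=\sum_{j\ge0}p_j\gamma_{k+j+1}.
\]
Here $\sum p_j=1$ and $p_0>0$. A bounded solution of such a convolution equation on $\Z$ is constant, by the Choquet--Deny theorem. Thus $s^{(0)}$ is a constant scalar and $\langle\rho,s^{(0)}\rangle=0$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:minor}}
Let $\cK_m(w,z)\subset\Hom(V_z,V_w)$ be the span of all products of $m$ values of the kernels $\kappa_{ij}$ along chains of points from $z$ to $w$. Put
\[
 \Gamma_{ij}(w,z)=\int_{\Xt}\kappa_{ij}(w,z,\zeta)\in\cK_1(w,z),\qquad\Gamma=\Gamma_{11}+\Gamma_{22}.
\]
These maps are continuous in $(w,z)$. On the diagonal, \eqref{eq:Lhat} and \eqref{eq:Planch} show that $\Gamma_{ij}^*=\Gamma_{ji}$ and that $\Gamma$ is positive definite. So $\Gamma(w,z)$ is invertible near the diagonal. As $X$ is connected, for any $w,z$ some $\cK_m(w,z)$ contains an isomorphism.

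\emph{Step 1: irreducibility.} Fix $z_0$ and $0\ne e\in V_{z_0}$, and put $S_w=\sum_{m\ge1}\cK_m(w,z_0)e$. We claim that $S=V$. The harmonic metric $h_*$ is real-analytic, so $S$ is spanned by real-analytic sections of the form $\psi_i(\cdot,\zeta)s$. Its rank is constant, because the isomorphisms just found map $S_z$ into $S_w$. Hence $S$ is a non-zero smooth subbundle. Let $p$ be the orthogonal projection onto $S$, and put $q=1-p$. Then
\begin{equation}\label{eq:closed}
 q(w)\,\psi_i(w,\zeta)\varphi_j(z,\zeta)^*\,p(z)=0 .
\end{equation}
Consider the bundle maps $a_k=qT_kp$ and $c_i=qT_i'^*p$. From now on $\Gamma_{ij}$ is restricted to the diagonal. Differentiating \eqref{eq:closed} in $w$, respectively in $z$, and setting $w=z$ gives
\begin{equation}\label{eq:diffclosed}
 q(T_k\psi_j)\varphi_i^*p=a_k\psi_j\varphi_i^*p,\qquad
 q\psi_l(T_i'\varphi_n)^*p=q\psi_l\varphi_n^*c_i .
\end{equation}
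The endomorphisms $\Gamma_{ij}$ and their adjoints preserve $S$, so they commute with $p$. The first formula of \eqref{eq:diffclosed} also holds with $T_k'^*$ and $c_k$ in place of $T_k$ and $a_k$. Therefore the equation $\sum_iT_i'^*\psi_i=0$ yields
\begin{equation}\label{eq:cGamma}
 \sum_ic_i\Gamma_{ij}=0 .
\end{equation}

By \eqref{eq:comm}, \eqref{eq:recip} and \eqref{eq:Lhat}, we have $\widehat L(T_k\psi_j)=Y_j\psi_k+Y_k\psi_j$. Pair this with $\psi_i$ over $\Xt$, integrate by parts in $\widehat\cW$, and use $Y_j^*\psi_i=(-1)^jT_i'\varphi_{3-j}$. The result is
\[
 \int_{\Xt}(T_k\psi_j)\varphi_i^*=(-1)^j\int_{\Xt}\psi_k(T_i'\varphi_{3-j})^*+(-1)^k\int_{\Xt}\psi_j(T_i'\varphi_{3-k})^* .
\]
Multiplying by $q$ on the left and by $p$ on the right, we find from \eqref{eq:diffclosed} that $a_k\Gamma_{ji}=N_{jk}c_i$, with $N_{jk}$ independent of $i$. By \eqref{eq:cGamma},
\[
 \sum_i(a_k\Gamma_{ji})(a_k\Gamma_{ji})^*=N_{jk}\sum_ic_i\Gamma_{ij}a_k^*=0 .
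\]
Hence $a_k\Gamma=0$, and so $a_k=0$. Exchanging the primed and unprimed operators gives $qT_k'p=0$ as well. Thus $S$ and $S^\perp$ are both flat, and $S=V$ by our assumption on $h_*$.

\emph{Step 2: aperiodicity.} Write $\cK_m=\cK_m(z_0,z_0)$ and $\Gamma=\Gamma(z_0,z_0)$. Since $\Gamma\in\cK_1$ is invertible, $\dim\cK_m$ is non-decreasing. For large $m$ it is constant, and then $\cK_{m+1}=\Gamma\cK_m=\cK_m\Gamma$. So $\mathfrak b=\Gamma^{-m}\cK_m$ is independent of large $m$, and it is a unital algebra normalized by $\Gamma$. Moreover $\cK_m\subset\Gamma^m\mathfrak b$ for all $m$. By Step~1, no proper non-zero subspace is invariant under both $\mathfrak b$ and $\Gamma$.

Let $W$ be a $\mathfrak b$-invariant subspace. Each $\Gamma^nW$ is $\mathfrak b$-invariant too. As $\Gamma$ is positive definite, these subspaces converge in the Grassmannian to a subspace invariant under both $\mathfrak b$ and $\Gamma$. Hence $\mathfrak b$ acts irreducibly. By Burnside's theorem, $\cK_m=\End V_{z_0}$ for large $m$.

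It follows that for any $w,z$ we have $\cK_m(w,z)=\Hom(V_z,V_w)$ for large $m$. This condition is open in $(w,z)$ and persists when $m$ increases, so it holds on all of $Z\times Z$ for large $m$. For unit vectors $e\in V_z$ and $e'\in V_w$, integrate $|\langle\kappa\cdots\kappa\,e,e'\rangle|^2$ over all intermediate variables of a chain of length $m$, and sum over the indices. The result is positive and lower semicontinuous in $(w,z,e,e')$, so it is bounded below when $w,z\in Z$. Diagonalizing $s(w)$ now gives the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:recur}}
\emph{Step 1: a Jensen formula.} For $z\in X$ and a unit vector $e\in V_z$, put
\[
 \sigma(w,\zeta)=\sum_j\varphi_j(w,\zeta)\varphi_j(z,\zeta)^*e .
\]
The operators $T_i$ will act in the variable $w$. Let $\widetilde Y_j$ and $\widetilde Y_j'$ be the scalar operators of Section~\ref{sec:connection} with $z$ replaced by $w-z$. We have the Leibniz rule
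\[
 \widetilde Y_j\bigl(F_1(w)F_2(z)^*\bigr)=(Y_jF_1)(w)F_2(z)^*-F_1(w)(Y_j^*F_2)(z)^*,
\]
and its primed version. So \eqref{eq:recip} and \eqref{eq:Dirac} give
\begin{equation}\label{eq:sigma}
 T_i\sigma=\sum_j\widetilde Y_j\kappa_{ij}e,\qquad
 T_i'\sigma=\sum_j\widetilde Y_j'\kappa_{ij}e,\qquad
 L\sigma=\sum_j\kappa_{jj}e .
\end{equation}
These equations hold in the sense of distributions on the whole $\zeta$-line, because $\psi_i(w,\cdot)$ is a limit in $\widehat\cW$ of sections compactly supported in $\Xt$.

Apply the Fourier transform $\widetilde F(\tau)=\int F(\zeta)e^{\bar\zeta\bar\tau-\zeta\tau}$, where $\tau\in\C$, and put $\Xi=\widetilde\sigma$. On $X\times\C$ use the coordinates
\[
 x_1=-\bar\tau,\qquad x_2=\tau-(w-z),
\]
which preserve Lebesgue measure. Then $\widetilde Y_j$ becomes multiplication by $x_j$, and $\widetilde Y_j'$ multiplication by $x_j'$, where $x'=(\bar x_2,-\bar x_1)$. The operators $-T_j$ and $T_j^*$ become the covariant derivatives of a unitary connection along $\partial/\partial\bar x_j$ and $\partial/\partial x_j$. The section $\Xi$ is smooth, with derivatives bounded locally uniformly in $w$. By \eqref{eq:Planch}, $|\Xi|\le1$ and $\Xi=e$ at $x=0$.

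As $x$ and $x'$ are orthogonal and have the same length, \eqref{eq:sigma} gives
\begin{equation}\label{eq:Xi}
 \cE(\Xi)=|x|^2\sum_{i,j}|\widetilde\kappa_{ij}e|^2,\qquad
 \sum_i(\bar x_iT_i+\bar x_i'T_i')\Xi=|x|^2L\Xi .
\end{equation}
The operator on the left of the second equation is minus the radial derivative. Put $\square=\sum_j\partial_{x_j}\partial_{\bar x_j}$ and $u=|\Xi|^2/|x|^2$. We have $\square|x|^{-2}=-\pi^2\delta_0$ and $\square|\Xi|^2=\cE(\Xi)-2\operatorname{Re}\langle L\Xi,\Xi\rangle$. In $\square u$, the cross term cancels the term containing $L\Xi$, by \eqref{eq:Xi}. Hence
\begin{equation}\label{eq:box}
 \square u=\cE(\Xi)/|x|^2-\pi^2\delta_0 .
\end{equation}
For a bounded function $f$ on $X$, Plancherel's theorem and \eqref{eq:Xi} give
\begin{equation}\label{eq:Pf}
 \langle\cP(f)(z)e,e\rangle=\frac1{\pi^2}\int f(w)\,\frac{\cE(\Xi)}{|x|^2}.
\end{equation}

Let $\Omega\subset X$ be a compact smooth domain onto which $X$ retracts by deformation, with $\Delta\ell=0$ outside $\Omega$. Let $f\in C_c^\infty(X)$ be real with $\Delta f\ge-1_\Omega$. Test \eqref{eq:box} against $f(w)\chi(|\tau|/N)$. We have $\square f=\frac12\Delta f$, and the terms involving derivatives of $\chi$ are $O(1/N)$ because $u\le|\tau|^{-2}$. Letting $N\to\infty$, we get
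\begin{equation}\label{eq:Jensen}
 f(z)-\langle\cP(f)(z)e,e\rangle\le\frac1{2\pi^2}\int_{w\in\Omega}u .
\end{equation}

\emph{Step 2: bounding the right-hand side.} There is $C$ such that $\int_\Omega|v|^2\le C\int_\Omega\cE(v)$ for all $\zeta\in\C$ and all sections $v$ over $\Omega$. For large $|\zeta|$ this follows from \eqref{eq:Weitz}. For bounded $\zeta$ it follows from Rellich's theorem, unless some $v\ne0$ has $\cE(v)=0$ on $\Omega$. Such a $v$ would extend to a $D_\zeta$-flat section on $X$, of constant norm by analyticity, contrary to non-degeneracy.

By Plancherel's theorem, the same inequality holds for $H^1$ sections on $\Omega\times\C$. Apply it to $(\lambda^2+|\tau|^2)^{-\beta}\Xi$, where $\frac12<\beta<1$ and $\lambda=\lambda_0+|z|$. The logarithmic derivative of the weight is $O(1/\lambda)$, so its contribution can be absorbed if $\lambda_0$ is large. Let $\beta\to\frac12$, and use \eqref{eq:Pf} together with the bound $|x|^2\le C(\lambda^2+|\tau|^2)$ for $w\in\Omega$. With constants independent of $z$ and $e$, we obtain
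\[
 \int_{w\in\Omega}\frac{|\Xi|^2}{\lambda^2+|\tau|^2}
 \le C\int_{w\in\Omega}\frac{\cE(\Xi)}{\lambda^2+|\tau|^2}
 \le C\langle\cP(1_\Omega)(z)e,e\rangle .
\]
Let $\Omega'\subset X$ be a compact neighbourhood of $\Omega$, and let $w\in\Omega$. The reverse bound $|x|^2\ge c(\lambda^2+|\tau|^2)$ holds if $z\notin\Omega'$, and also if $z\in\Omega'$ and $|x|\ge1$. On $|x|\le1$ we have the integrable bound $u\le|x|^{-2}$. So \eqref{eq:Jensen} becomes an inequality between sections of $\End V$:
\begin{equation}\label{eq:drift}
 f-\cP(f)\le C\bigl(\cP(1_{\Omega'})+1_{\Omega'}\bigr),
\end{equation}
where $C$ does not depend on $f$.

\emph{Step 3: conclusion.} Let $g$ be a smooth convex function with $g(t)=0$ for $t\le-1$ and $g(t)=t$ for $t\ge1$. For a fixed small $\varepsilon>0$ and all large $n$, the function $f_n=\varepsilon g(n-\ell)$ has compact support and satisfies $\Delta f_n\ge-1_\Omega$. Applying the powers of $\cP$ to \eqref{eq:drift} and summing gives
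\[
 f_n-\cP^N(f_n)\le2C\sum_{k\ge0}\cP^k(1_{\Omega'}).
\]
If the series of the lemma converged at $(z,e)$ for every compact $Z$, then $\langle\cP^N(f_n)(z)e,e\rangle$ would tend to $0$ as $N\to\infty$. The numbers $f_n(z)$ would then be bounded, whereas they tend to infinity. This proves the lemma, and completes the proof of Theorem~\ref{thm:iteration}. \qed

\end{document}
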